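\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{definition}[1][Definition:]{\begin{trivlist}\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\bigS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}

\title{Algebraic recurrence without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
No random walk on an acylindrically hyperbolic group is algebraically recurrent, whatever its step distribution. This fails for general non-elementary actions on trees, where algebraic recurrence can depend on the measure.
\end{abstract}

\section{Introduction}

Given a probability measure $\mu$ on a countable group $G$, the {\em $\mu$-random walk} is the sequence $X_n=\zeta_1\cdots\zeta_n$, where the steps $\zeta_i$ are independent with law $\mu$. Benjamini, Finucane and Tessera \cite{BFT} introduced the following property.

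\begin{definition}
Write $\bigS_n$ for the semigroup generated by the $X_m$ with $m\geq n$. The pair $(G,\mu)$ is {\em algebraically recurrent} (AR) if almost surely $\bigS_n=G$ for every $n$. The group $G$ is AR if this holds for every symmetric $\mu$ whose support generates $G$.
\end{definition}

The following form of \cite[Lemma 1]{BFT} is the basic way to establish it.

\begin{lemma}\label{lemma.criterion}
Suppose that the support of $\mu$ generates $G$ and that almost surely, for every $N$, some element of $X_N\bigS_N$ has finite order. Then $(G,\mu)$ is AR.
\end{lemma}

Indeed, the hypothesis gives $X_N^{-1}\in\bigS_N$ for all $N$, so $\bigS_n$ is a group containing all steps after time $n$.

It is proved in \cite{BFT} that finitely generated nilpotent groups are AR, as are symmetric Liouville walks on polycyclic groups, and that simple random walk on the free group $F_d$ is not AR for $d>4$. The authors ask about $F_2$, small cancellation groups and hyperbolic groups. They also ask whether {\em any} measure on $F_d$ is AR, whether $\bigcap_n\bigS_n$ is empty, and whether $\bigS_n$ is transient. We know of no later published progress on these questions. Much is known about the group or semigroup generated by a fixed number of random elements (see e.g.\ \cite{GMO,TT,AM}). Here, however, the generators are infinite in number, strongly dependent, and generate all of $G$ as a group.

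Our main result, Theorem \ref{theorem.main}, is that {\em no probability measure on an acylindrically hyperbolic group is AR}. No symmetry, moment or entropy condition is imposed. When the support generates $G$ as a semigroup, we show that $\bigcap_n\bigS_n=\emptyset$ and that $\bigS_n$ is transient for large $n$. The theorem covers non-abelian free groups, non-elementary hyperbolic and relatively hyperbolic groups, mapping class groups of closed surfaces of positive genus, and $\mathrm{Out}(F_d)$ for $d\geq2$; see \cite{Os}.

The proof in \cite{BFT} counts the prefixes of a given length in $\bigS_n$. With heavy tails this count is of little use. A single step can be longer than the whole preceding path and contain every word of that length, and the probability that the walk begins with a given word can decay arbitrarily slowly. The obstacle is real: Theorem \ref{theorem.tree} gives a finitely generated group with a non-elementary action on a tree, on which one symmetric walk is not AR while another, with heavy tails, is AR. So the main theorem does not extend to all non-elementary actions on hyperbolic spaces, and algebraic recurrence depends on the measure, which answers the first question of \cite{BFT}. A simpler example, Theorem \ref{theorem.wreath}, answers their questions on Liouville walks, finite index subgroups and $\oplus_\Z\Z$. We have not settled the case of general linear groups.

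Section \ref{section.examples} contains the two examples. The main theorem is proved in Section \ref{section.main}, which can be read independently, and Section \ref{section.questions} lists some remaining problems.

\section{Examples with heavy tails}\label{section.examples}

Both examples use rare steps chosen to suit everything that is likely to have happened before them. This device is familiar from work on the Liouville property; see \cite{FHTV}.

\subsection{A group acting on a tree}

Give the $3$-regular tree a base vertex $o$ and a cyclic order on the edges at each vertex. An automorphism is {\em singular} at a vertex if it reverses the cyclic order there. Let $\Gamma$ be the group of automorphisms with finitely many singular vertices. This is Le Boudec's group $G(A_3,S_3)$ \cite{LB}. Its action is non-elementary, since it is transitive on oriented edges.

\begin{theorem}\label{theorem.tree}
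There are symmetric measures $\mu_0$ and $\mu$ whose supports generate $\Gamma$, with $\mu_0$ finitely supported, such that $(\Gamma,\mu)$ is AR and $(\Gamma,\mu_0)$ is not.
\end{theorem}

An element of $\Gamma$ is determined by the image of one oriented edge and by its finite singular set, and all choices occur. The elements that fix a vertex and are singular only within a given distance of it form a finite group. Hence {\em every non-hyperbolic element of $\Gamma$ has finite order}.

A {\em half-tree} is a component of the complement of an edge, regarded as a rooted binary tree. For each of its vertices $v$, there is an involution, singular only at $v$, that swaps the two subtrees below $v$ and fixes everything else. Products of these swaps act transitively on each level. Conjugating a swap by such a product, we see that two vertices of equal depth in a half-tree $H$ are exchanged by an involution supported in $H$. Using also the non-singular edge inversions, any two vertices of the tree are exchanged by an involution in $\Gamma$.

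Let $K$ be the group of the six elements that fix $o$ and are singular nowhere else, and let $\sigma$ be the non-singular inversion of an edge at $o$. Together they generate all non-singular elements, and conjugates of elements of $K$ remove singular vertices one at a time. So they generate $\Gamma$. Let $\mu_0$ be the law of $k\sigma k'$, with $k,k'$ independent and uniform in $K$. The next proof follows the counting idea of \cite{BFT}.

\begin{lemma}\label{lemma.simple}
$(\Gamma,\mu_0)$ is not AR.
\end{lemma}

\begin{proof}
The sequence $x_m=X_mo$ is a simple random walk on the tree, with speed $1/3$. So with probability tending to one as $N\to\infty$, we have $d(o,x_m)\geq m/4$ for all $m\geq N/5$. We work on this event. Let $(x\cdot y)$ be the length of the common part of the geodesics from $o$ to $x$ and to $y$. We show that with probability tending to one,
\begin{equation}\label{eq.small}
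(X_n^{-1}o\cdot so)<\lfloor n/100\rfloor\qquad\mbox{for all } n\geq N,\ s\in\bigS_N .
\end{equation}
If $m\geq N$ and both $(X_m^{-1}o\cdot y)$ and $(X_m^{-1}o\cdot y')$ are less than $m/100$, then
\begin{equation}\label{eq.contract}
(X_my\cdot X_my')=(y\cdot y')+d(o,x_m)-(X_m^{-1}o\cdot y)-(X_m^{-1}o\cdot y')\geq (y\cdot y')+m/5 .
\end{equation}
Taking $y=y'$, we see that \eqref{eq.small} implies $e\notin\bigS_N$.

Suppose that \eqref{eq.small} fails for $n$ and $s=X_{m_1}\cdots X_{m_k}$, with $k$ minimal among all failures. Put $r=\lfloor n/100\rfloor$, and let $v$ be the ancestor of $so$ at distance $r$ from $o$. Let $l$ be the first index with $m_1+\dots+m_l\geq5r$, or $l=k$ if there is none, and put $t=X_{m_1}\cdots X_{m_{l-1}}$. By minimality and \eqref{eq.contract}, $v$ is an ancestor of $tx_{m_l}$. If $m_l>24r$, then $(x_{m_l}\cdot x_{24r})\geq6r$ and $d(o,to)\leq5r$, so $v$ is also an ancestor of $tx_{24r}$. Thus $v$ lies in a set determined by the first $24r$ steps, whose size for large $N$ is at most
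$$24r\sum_{i\leq5r/N}\binom{5r}{i}\leq2^{r/2}.$$
On the other hand, $y=(X_{24r}^{-1}X_n)^{-1}o$ is independent of these steps and has a spherically symmetric law. It is within $24r$ of $X_n^{-1}o$, which is at distance at least $25r$ from $o$. So $v$ is an ancestor of $y$. This has probability at most $2^{r/2}2^{-r}$, and the sum over $n\geq N$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem.tree}]
We take $\mu=(1-\sum p_i)\mu_0+\sum_{i\geq1}p_i\delta_{\gamma_i}$, where $p_i=2^{-i^2}$ and $\gamma_i^2=e$. A step drawn from the $i$th term has {\em type} $i$, and one drawn from $\mu_0$ has type $0$. Let $\theta_i$ be the time of the first step of type $i$, and put $a_i=2^{i^2+i}$. By Borel--Cantelli, almost surely $a_{i-1}<\theta_i\leq a_i$ for all large $i$. In particular, for large $i$ all steps before $\theta_i$ have type less than $i$.

Call a pair $(T,w)$ {\em rich} if $T$ is a subsemigroup of $\Gamma$, the element $w\in T$ is hyperbolic, and some half-tree $H$ disjoint from the axis of $w$ contains points of $To$ at every sufficiently large depth.

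We define the $\gamma_i$ in consecutive batches. Suppose that a batch starts at index $i$. Consider all possible paths $g_1,\dots,g_n$ with $n<a_i$ that use only types less than $i$, and all $N\leq n$. To each choice associate the pair consisting of the semigroup generated by $g_N,\dots,g_n$ and the element $g_Ng_n$. Let $(T_1,w_1),\dots,(T_q,w_q)$ be the rich pairs so obtained. The batch will consist of $\gamma_i,\dots,\gamma_{i+q}$. The element $\gamma_i$ is defined last and will fix $o$, so its displacement is known in advance.

For $l=1,\dots,q$ in turn, write $(T,w)=(T_l,w_l)$, choose $H$ as above, and put
$$R_l=2a_{i+l}\max\big(1,\ \max_{j<i+l}d(o,\gamma_jo)\big).$$
Take a ball of radius $R_l$ inside $H$, and list its vertices as $y_k$ for $k_0\leq k<k_1$. Choose $t_k\in T$ with $t_ko\in H$ at the depth of $y_k$, and choose $\delta_k$ supported in $H$ with $\delta_k^2=e$ and $\delta_kt_ko=y_k$. The half-trees $w^kH$ are disjoint, and they converge to the attracting end of $w$ without containing it. By taking $k_0$ large, we can therefore make them avoid $o$, the attracting ends of $w_1,\dots,w_q$, and all half-trees used earlier in the batch. The points $w^{k_1}y_k$ form a ball $B_l$ of radius $R_l$. Let $\gamma_{i+l}$ be an involution exchanging $o$ with the center of $B_l$.

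Finally, let $\gamma_i$ be the product of all the elements $w^k\delta_kw^{-k}$ from the batch. Their supports are disjoint and avoid $o$, so $\gamma_i^2=e$ and $\gamma_io=o$. Since
$$w^{k_1-k-1}(w\gamma_i)w^kt_ko=w^{k_1}y_k,$$
the orbit of $o$ under the semigroup generated by $T_l$ and $w_l\gamma_i$ contains $B_l$.

We now check the hypothesis of Lemma \ref{lemma.criterion}. Fix $N$ and suppose that every element of $X_N\bigS_N$ is hyperbolic. Then so is $g=X_N$; let $g^+$ be its attracting end. Choose a finite set $F\subset\Gamma$ such that $Fo$ contains the ball of radius $d(o,go)$ about $o$, and $Fg^+$ has at least three points. Every finite sequence of possible steps occurs infinitely often, so after time $N$ the path covers some translate $bF$. Let $i$ be the start of a late batch, let $n=\theta_i-1$, let $T$ be generated by $X_N,\dots,X_n$, and let $w=X_NX_n$. Then $bF\subset T$.

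The pair $(T,w)$ is rich. Indeed, for some $s\in bF$ the end $sg^+$ is not fixed by $w$, so it lies in a half-tree $H$ disjoint from the axis of $w$. For large $k$ the points $sg^kbo$ lie in $H$, and their depths form an increasing arithmetic progression of difference at most $d(o,go)$. The balls of that radius about these points lie in $To$.

So $(T,w)=(T_l,w_l)$ for some $l$. As $w\gamma_i=X_NX_{n+1}\in\bigS_N$, we get $B_l\subset\bigS_No$. Put $m=\theta_{i+l}$. The point $(X_NX_m)^{-1}o=\gamma_{i+l}(X_NX_{m-1})^{-1}o$ is within $R_l$ of $\gamma_{i+l}o$, so it equals $s'o$ for some $s'\in\bigS_N$. Then $X_NX_ms'$ fixes $o$, a contradiction. Hence $(\Gamma,\mu)$ is AR, and Lemma \ref{lemma.simple} completes the proof.
\end{proof}

\subsection{Lamplighters with integer lamps}

\begin{theorem}\label{theorem.wreath}
The group $\Z\wr\Z$ carries a symmetric Liouville walk, with generating support, that is not AR. It has index two in an AR group. Moreover, $\oplus_\Z\Z$ is not AR.
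\end{theorem}

\begin{proof}
Write $\Z\wr\Z=\Z[z^{\pm1}]\rtimes\Z$. For each real $x>0$, the pairs $(\varphi,k)$ with $\varphi(x)>0$ form a proper subsemigroup. Identify a Cantor set $D\subset[1,2]$ with the space of sequences of signs. Put $\varphi_0=1$. Using Weierstrass approximation and clearing denominators, choose $\varphi_k\in\Z[z]$ whose sign on $D$ is the $k$th coordinate, with
$$\min_D|\varphi_k|>k^24^{k^2}\max_{l<k}\max_D|\varphi_l| .$$
Let a step be $(0,\pm1)$ with probability $1/2$, and otherwise $(\pm\varphi_k,0)$, with the type $k\geq0$ chosen with probability proportional to $(k+1)^{-2}$. All signs are uniform.

The first two steps of type at least $k$ both have type $k$ with probability $O(k^{-2})$. The probability that no type above $k$ appears by time $k^2$ is exponentially small in $k$. So almost surely, for large $n$, the largest type $k$ seen by time $n$ has been seen only once, and $n\leq k^2$. Choose $x\in D$ whose $k$th coordinate, for every $k$, is the sign of the first step of type $k$. Evaluate the lamp polynomial of $X_n$ at $x$. The step of largest type contributes at least $2^{-n}\min_D|\varphi_k|$, and the others contribute at most $n2^n\max_{l<k}\max_D|\varphi_l|$ in absolute value. So the value is positive for all large $n$, and the walk is not AR.

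The walk returns infinitely often to the abelian subgroup $\Z[z^{\pm1}]$, so it is Liouville by optional stopping and the Choquet--Deny theorem. Omitting the steps $(0,\pm1)$, the same argument gives a non-AR walk on the free abelian group generated by the $\varphi_k$. This group has infinite rank, because $\varphi_1,\dots,\varphi_k$ realize $2^k$ sign patterns and so the degrees are unbounded.

Finally, consider $\Z[z^{\pm1}]\rtimes(\Z\times\{\pm1\})$, where $-1$ acts by negation. The quotient $\Z\times\{\pm1\}$ is AR by \cite{BFT}. So for any symmetric generating measure, some element of $X_N\bigS_N$ projects to $(0,-1)$. Such an element has order two, and Lemma \ref{lemma.criterion} applies.
\end{proof}

\section{Acylindrically hyperbolic groups}\label{section.main}

\begin{theorem}\label{theorem.main}
Let $G$ be a countable acylindrically hyperbolic group. Then $(G,\mu)$ is not AR for any probability measure $\mu$. If the support of $\mu$ generates $G$ as a semigroup, then almost surely $\bigcap_n\bigS_n=\emptyset$, and for all large $n$ an independent $\mu$-random walk visits $\bigS_n$ only finitely many times.
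\end{theorem}

If the support generates a proper subsemigroup there is nothing to prove, so we assume that it generates $G$ as a semigroup.

We first encode group elements by words and cut the word of the walk into independent blocks. We then describe a language, made of ``tiles'', in which random words are unlikely to lie. A comparison of two independent copies shows that no fixed word, however long, is likely to contain a particular random piece of the path right after a sequence of tiles. This limits the cancellation between the $X_m$, and an induction shows that their products are indeed made of tiles.

Throughout, $C,c,\kappa$ are positive constants depending only on $G$, $\mu$ and the choices made below, and they may change from line to line. A {\em factor} of a word is a contiguous subword.

\subsection{Words}

The group $G$ is not virtually cyclic and has a loxodromic WPD element $f$ for some action on a hyperbolic space \cite{Os}. Let $o$ be a quasi-axis of $f$ invariant under the maximal elementary subgroup containing $f$, and let $\bY$ be the set of its translates. Nearest point projections between these satisfy the projection axioms of \cite{BBF}; see also \cite{DGO}.

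By \cite[Theorem 4.1]{BBFS}, a bounded change of the projection distances gives a $G$-invariant family of finite symmetric functions $d_Y$ on $(\bY\setminus\{Y\})^2$, satisfying the triangle inequality, and a constant $\theta$ with the following properties. We have $d_Y(Z,Z)\leq\theta$; for given $U,Z$, only finitely many $Y$ have $d_Y(U,Z)>\theta$; and
\begin{equation}\label{eq.strong}
d_Y(U,Z)>\theta\quad\Longrightarrow\quad d_Z(U,\cdot)=d_Z(Y,\cdot).
\end{equation}
The element $f$ fixes $o\in\bY$ and translates along this quasi-axis, so
\begin{equation}\label{eq.twist}
\inf_{Y\neq o}d_o(Y,f^MY)\to\infty\qquad\mbox{as }M\to\infty .
\end{equation}

Fix $K>3\theta$. The {\em standard path} $[U,Z]$ consists of $U$, the $Y$ with $d_Y(U,Z)>K$ in their natural order, and $Z$. By \cite[Sections 2 and 3]{BBFS}, standard paths are uniform quasi-geodesics in a quasi-tree with vertex set $\bY$, whose edges are the pairs with $\sup_Yd_Y(U,Z)\leq K$. They satisfy:
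\begin{itemize}
\item[(T1)] Subpaths and reversals of standard paths are standard.
\item[(T2)] If $Y\in[U,Y']$, $Y'\in[Y,Z]$ and $Y\neq Y'$, then $[U,Z]$ is the concatenation of $[U,Y]$, $[Y,Y']$ and $[Y',Z]$.
\item[(T3)] For every $Y$, the path $[U,Z]$ consists of an initial part of $[U,Y]$, at most three further edges, and a final part of $[Y,Z]$.
\end{itemize}
The last property is \cite[Lemma 3.6]{BBFS}, a variant of a lemma of Hull and Osin \cite{HO}.

Our {\em letters} are the $G$-orbits of oriented edges. The invariant $\sup_Yd_Y(U,Z)$ is finite and, by \eqref{eq.twist}, unbounded, so we can choose $K$ large enough that there are at least two letters. Let $w(g)$ be the word read along $[o,go]$, and let $|g|$ be its length. The inverse of a word is obtained by reading it backwards and reversing each edge, so that $w(g^{-1})=w(g)^{-1}$.

\begin{lemma}\label{lemma.words}
For all $g,h\in G$ we can write
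$$w(g)=\alpha x\gamma,\qquad w(h)=\gamma^{-1}x'\beta,\qquad w(gh)=\alpha x''\beta,\qquad |x|,|x'|,|x''|\leq3 .$$
In particular $|gh|\leq|g|+|h|+3$. Every word is of the form $w(g)$, and the action of $G$ on the quasi-tree is non-elementary.
\end{lemma}

\begin{proof}
At each corner of the triangle $o,go,gho$, take the longest common initial part of the two standard paths leaving it. The parts at two corners cannot share an edge: by (T1), each endpoint of that edge would have a shorter standard path to the third corner than the other endpoint. By (T3), at most three edges remain on each side. This gives the decomposition.

Each letter is some $w(g)$, by transitivity on $\bY$. By \eqref{eq.twist}, $w(gf^Mh)=w(g)w(h)$ for large $M$, so every word occurs. If $ho\neq o$ and $g=f^Mh$ with $M$ large, then $o\in[g^{-1}o,go]$. By (T2) the paths $g^k[o,go]$ form a quasi-geodesic line, so $g$ is loxodromic. The image of this line under a large power of $f$ leaves $o$ by two other edges. By (T3) the two lines have no common endpoint.
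\end{proof}

\subsection{Independent blocks}

Extend the walk to negative times, with $X_0=e$, and put $x_m=X_mo$. Gou\"ezel \cite[Theorems 1.1 and 1.3]{Go} proved that every non-elementary walk on a hyperbolic space, with no moment assumption, converges to a boundary point $x_\infty$ and satisfies $\Pr((x_m,x_\infty)_o\leq\kappa m)\leq Ce^{-\kappa m}$. By (T3), two standard paths that leave $o$ by different edges have endpoints with bounded Gromov product. Hence
\begin{equation}\label{eq.stable}
\Pr\big(\mbox{the paths $[o,x_m]$, $m\geq n$, all start with the same edge}\big)\geq1-Ce^{-\kappa n},
\end{equation}
and the same holds for negative times.

\begin{lemma}\label{lemma.insert}
There is an $M$ such that for every $g$ with $go\neq o$ there are $a,b\in\{0,M\}$ with the following property. Prescribe the steps between times $i$ and $i'$ so that their product is $f^agf^b$. Then with conditional probability at least $1/2$, the path $[x_i,x_{i'}]$ is a subpath of $[x_l,x_m]$ for all $l\leq i$ and $m\geq i'$. The word of this subpath is $w(g)$.
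\end{lemma}

\begin{proof}
Fix $Y_0\neq o$. By \eqref{eq.strong}, $d_o(Y_0,Y)$ depends only on the first edge of $[o,Y]$. So by \eqref{eq.stable} there is a $D$ such that, with probability at least $3/4$, we have $d_o(Y_0,x_m)\leq D$ for all $m>0$ with $x_m\neq o$; and likewise for $m<0$. Choose $M$ so that the infimum in \eqref{eq.twist} exceeds $2(D+K)$. By the triangle inequality we can choose $a$ and $b$ so that $d_o(Y_0,f^ago)$ and $d_o(Y_0,f^{-b}g^{-1}o)$ both exceed $D+K$. Then with probability at least $1/2$, we have $x_i\in[x_l,x_{i'}]$ for all $l\leq i$ and $x_{i'}\in[x_i,x_m]$ for all $m\geq i'$. Now apply (T2). The last statement holds because $f$ fixes $o$.
\end{proof}

Fix one such element $f^agf^b$, and a sequence of $p$ steps from the support of $\mu$ with that product, called the {\em pattern}. A time $n\in p\Z$ is a {\em cut} if the next $p$ steps form the pattern and
$$x_n\in[x_l,x_{n+p}]\ \mbox{ for all }l\leq n,\qquad x_{n+p}\in[x_n,x_m]\ \mbox{ for all }m\geq n+p .$$
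By (T2), all these paths $[x_l,x_m]$ then contain $[x_n,x_{n+p}]$. By Lemma \ref{lemma.insert} and ergodicity, the cuts have positive density.

Let $n_0<n_1<\cdots$ be the non-negative cuts. For $k\geq1$, {\em block $k$} is the sequence of steps from time $n_{k-1}$ to time $n_k$, and $W_k$ is the word of their product, which is non-empty. Block $0$ consists of the steps up to time $n_0$, and $W_0=w(X_{n_0})$. Write $W[a,b]=W_a\cdots W_b$. Then $w(X_{n_k})=W[0,k]$, and
\begin{equation}\label{eq.concat}
w(X_m)=W[0,k]\,w(X_{n_k}^{-1}X_m)\qquad\mbox{for }m\geq n_{k+1}.
\end{equation}
Renewal structures of this kind are standard; see \cite{HMM} for surface groups.

\begin{lemma}\label{lemma.blocks}
Blocks $1,2,\dots$ are i.i.d.\ and independent of block $0$. Moreover:
\begin{itemize}
\item[(i)] The duration $T=n_1-n_0$ has all moments.
\item[(ii)] For every word $y$, the probability that $W[1,n]$ is a prefix of $y$ is at most $Ce^{-\kappa n}$. The same holds for suffixes.
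\item[(iii)] If $t$ is a square, then with probability $1-O(t^{-1/4})$ the sum of $|\zeta|+3$ over the steps $\zeta$ in blocks $1,\dots,t+\sqrt t+1$ is at most $Ct^{1.1}|W[1,t]|$.
\end{itemize}
\end{lemma}

\begin{proof}
The event that $n$ is a cut is the intersection of a condition on the steps up to time $n$ and a condition on the later steps. Suppose that it occurs, and let $n'>n$ be in $p\Z$. For $l\leq n$, the path $[x_l,x_{n'+p}]$ contains $[x_n,x_{n'+p}]$. So whether $n'$ is a cut depends only on the steps after time $n$. Symmetrically, since the pattern is fixed, the earlier cuts depend only on the steps up to time $n$. Thus, given $n_k$ and the steps up to that time, the later steps always have the same law, and they determine the later cuts by the same rule. This proves the first assertion.

(i) By \eqref{eq.strong} and \eqref{eq.stable}, checking the cut conditions only within time $h$ of $n$ changes the event by a set of probability at most $Ce^{-\kappa h}$. The truncated events at times more than $2h$ apart are independent, with probability bounded below. Taking $h$ of order $\sqrt N$, we find that $[0,N]$ contains no cut with probability at most $Ce^{-\kappa\sqrt N}$. This implies (i).

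(ii) Suppose that all possible values of $W_1$ commute as words. Then they are powers of a single word $\pi$. But by Lemmas \ref{lemma.words} and \ref{lemma.insert}, every word is a factor of a concatenation of such values. This is impossible for the word $\mathsf a^{|\pi|}\mathsf b$, where $\mathsf a\neq\mathsf b$ are letters. So there are values $u,v$ with $uv\neq vu$. At most one of $uv$ and $vu$ is a prefix of a given word, and at most one is a suffix. Revealing the blocks two at a time gives (ii).

(iii) Choose an integer $x$ with $\Pr(|\zeta_1|>x)\leq t^{-3/4}\leq\Pr(|\zeta_1|\geq x)$. For large $t$ we have $x\geq1$. Suppose that $\zeta_1=g$ with $|g|\geq x$. With probability bounded below independently of $g$, boundedly many neighboring steps spell $f^a$ and $f^b$, and the conclusion of Lemma \ref{lemma.insert} holds. One of the boundedly many blocks meeting this time interval then has a word of length at least $x/C$. Hence
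$$\E\big[T;\ |W_1|\geq x/C\big]\geq ct^{-3/4}.$$
By (i) and H\"older's inequality, $\Pr(|W_1|\geq x/C)\geq ct^{-0.9}$. So $|W[1,t]|\geq x/C$, except with probability $\exp(-ct^{0.1})$.

Call a step {\em big} if $|\zeta|>x$. By the ergodic theorem, the expected number of big steps in a block is at most $t^{-3/4}\,\E T$. The expected number that are followed within time $t^{0.1}$ by another big step is at most $t^{0.1}t^{-3/2}\,\E T$. So with probability $1-O(t^{-1/4})$, each of the first $2t$ blocks has at most $t^{0.1}$ steps, at most one of them big, and blocks $t+1,\dots,t+\sqrt t+1$ have no big step. A big step in block $k$ then has length at most $|W_k|+t^{0.1}(x+3)$. The sum in (iii) is therefore at most $|W[1,t]|+4t^{1.1}(x+3)$.
\end{proof}

The next lemma says that a fixed word cannot accommodate many random continuations of a long context.

\begin{lemma}\label{lemma.overlap}
Let $z,A,B$ be words with $z$ non-empty, let $R\geq1$, and let $n$ be a multiple of $4$. The probability that some factor $A'\,W[1,n]\,B'$ of length at least $|z|/R$, with $A'$ a suffix of $A$ and $B'$ a prefix of $B$, is a factor of $z$ is at most $CRe^{-\kappa n}$.
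\end{lemma}

\begin{proof}
Let $U=W[1,n/2]$ and $U'=W[n/2+1,n]$. One of $A'U$ and $U'B'$ has length at least $|z|/2R$, and by symmetry we treat the first case. Condition on $U$, and let $\alpha$ be the suffix of $AU$ of length $\lceil|z|/2R\rceil$. Then $\alpha U'$ must be a factor of $z$.

Divide the positions in $z$ into at most $5R$ intervals of diameter at most $|\alpha|/2$, and consider the occurrences of $\alpha$ that start in one of them. Let $\delta$ be the part of $z$ after the last such occurrence. The offset of any other occurrence from the last is a period of $\alpha$, and is at most $|\alpha|/2$. By the theorem of Fine and Wilf \cite{FW}, it is a multiple of the least period $q$ of $\alpha$. So each occurrence is followed in $z$ by $\pi^k\delta$ for some $k\geq0$, where $\pi$ consists of the last $q$ letters of $\alpha$.

Write $U'=U_1U_2$, each part having $n/4$ blocks, and suppose that $U'$ is a prefix of some $\pi^k\delta$. Either $U_1$ is a prefix of $\pi\pi\cdots$, or the first place where it differs from $\pi\pi\cdots$ determines $k$. In the latter case $U_2$ is a prefix of a word determined by $U_1$. Both cases have probability at most $Ce^{-\kappa n}$, by Lemma \ref{lemma.blocks}(ii).
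\end{proof}

\subsection{Tiles}

Put $t_j=2^{2^j}$, so that $t_{j+1}=t_j^2$, and let $q_j$ be a median of $|W[1,t_j]|$. The word $W[1,t_{j+1}]$ is made of $t_j$ independent copies of $W[1,t_j]$, and with probability at least $1/2$ they all have length at most $q_{j+1}$. This gives the first of the bounds
\begin{equation}\label{eq.median}
\Pr\big(|W[1,t_j]|>q_{j+1}\big)\leq1/t_j,\qquad
\Pr\big(|W[1,t_{j+1}/2]|<t_jq_j/8\big)\leq e^{-t_j/16},
\end{equation}
and the second is Hoeffding's inequality. In particular $q_{j+1}\geq t_jq_j/8$ for large $j$. Let $j_0$ be a large constant.

\begin{definition}
A {\em dictionary} is a sequence $(\cC_l)_{l\geq j_0}$ of sets of words, each closed under inversion, such that
$$\#\cC_l\leq t_{l+2},\qquad 2q_{l-1}<|z|\leq q_{l+4}\ \mbox{ for }z\in\cC_l .$$
It determines tiles and languages by the following recursion. For $l\geq j_0-11$, the language $L_l$ consists of all words of length at most $q_l$ and all factors of concatenations of tiles of level at most $l$. For $l\geq j_0$, a {\em tile of level $l$} is a word $uz'v$, where $z'$ is a factor of some $z\in\cC_l$ with $|z'|\geq|z|/2$, and $u,v\in L_{l-11}^4$. We call $z'$ the {\em center} of the tile and $|z|$ its {\em size}.
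\end{definition}

Here $L^k$ denotes the set of concatenations of $k$ words of $L$. All the sets $L_l^k$ contain the empty word and are closed under inversion and under taking factors.

\begin{lemma}\label{lemma.thin}
If $j_0$ is large enough, the following hold for every dictionary and all $i\geq j_0-11$.
\begin{itemize}
\item[(a)] $\Pr(W[1,t_{i+6}]\in L_i)\leq2\exp(-t_{i-3})$.
\item[(b)] Let $A,B$ be words. The probability that $A\,W[1,t_{i-1}]\,B$ is a factor of a concatenation of tiles of level at most $i+3$ and size at most $t_{i+2}\min(|A|,|B|)$ is at most $\exp(-t_{i-3})$.
\end{itemize}
\end{lemma}

\begin{proof}
First, (b) implies (a) for the same $i$. The word $W[1,t_{i+6}]$ begins with $AVB$, where $A$ and $B$ have $t_{i+5}/2$ blocks each and $V$ has $t_{i-1}$. By \eqref{eq.median}, both $A$ and $B$ are longer than $q_{i+4}$, except with probability $2e^{-t_{i+4}/16}$. Tiles of level at most $i$ have size at most $q_{i+4}$, so we can condition on $A,B$ and apply (b).

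We now prove (b), assuming (a) for smaller indices. Put $h=t_{i-2}$, so that $\Omega=A\,W[1,t_{i-1}]\,B$ has $h^2$ random blocks. Let $F$ be the event that, for some dictionary word $z$ of level at most $i+3$, a factor of $\Omega$ covering $h$ consecutive random blocks is a factor of $z$ of length at least $|z|/t_{i+2}$. By Lemma \ref{lemma.overlap}, applied conditionally on the other blocks,
$$\Pr(F)\leq Ch^2\,t_{i+5}\,t_{i+2}\,e^{-\kappa h}.$$
Suppose that $F$ fails and that $\Omega$ is covered by tiles as in (b). Then no center covers $h$ consecutive random blocks. Indeed, such a center would lie inside $\Omega$ or cover one of $A$ and $B$, and in each case $F$ would occur.

Take $\lfloor h/12\rfloor$ disjoint {\em zones} of $12h$ consecutive random blocks. Given a zone and a level $j_0\leq l\leq i+3$, mark ten consecutive {\em groups} of $t_{l-5}\leq h$ blocks, five on each side of the point between the two middle blocks. Call the zone {\em $l$-bad} if one of the following holds.
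\begin{enumerate}
\item The word of one of the groups is in $L_{l-11}$.
\item The ten groups have total length greater than $q_{l-1}$.
\item A factor of the word of the zone covers one of the groups, and is a factor of some $z\in\cC_l$ of length at least $|z|/2$.
\end{enumerate}
By (a), \eqref{eq.median} and Lemma \ref{lemma.overlap}, the probability that a zone is $l$-bad for some $l$ is at most
$$\sum_{l\geq j_0}\Big(20\exp(-t_{l-14})+1/t_{l-2}+Ct_{l+2}\exp(-\kappa t_{l-5})\Big)\leq\frac12 .$$
These events are independent for different zones.

We claim that every zone is bad for some $l$. Let $uz'v$ be the tile covering the first letter after the middle point of the zone, and let $l$ be its level. Suppose that conditions 1 and 2 fail. Then neither $u$ nor $v$ can cover four groups, since one of those groups would lie within a single word of $L_{l-11}$. So $z'$ starts before the last group begins, and ends after the first group ends. As $|z'|>q_{l-1}$, it does not fit inside the ten groups, and so it covers the first or the last. It cannot extend outside the zone, because it would then cover $h$ consecutive blocks. Thus condition 3 holds.

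The probability in (b) is therefore at most $\Pr(F)+2^{-\lfloor h/12\rfloor}$. Since $t_{i+5}$ is a fixed power of $h$, this is at most $\exp(-\sqrt h)=\exp(-t_{i-3})$ when $j_0$ is large.
\end{proof}

\subsection{The dictionary of the path}

Put
$$a_j=t_j+t_{j-1},\qquad P_j=W[0,t_j],\qquad V_j=W[t_j+1,a_j],\qquad\lambda_j=t_{j+1}|P_j| .$$
Call $j$ {\em regular} if
\begin{itemize}
\item[(R1)] $|W[0,t_j/2]|>2q_{j-1}$ and $|P_j|\leq2q_{j+1}$;
\item[(R2)] $|X_m|\leq\lambda_j$ for $0\leq m\leq n_{a_j+1}$.
\end{itemize}
By \eqref{eq.median}, Lemma \ref{lemma.blocks}(iii) and Borel--Cantelli, almost surely all large $j$ are regular. By the law of large numbers, almost surely all large $j$ also satisfy
\begin{equation}\label{eq.count}
n_{t_{j+1}}\leq t_{j+2}/4 .
\end{equation}
If $i\geq j_0$ is regular, then $2\lambda_i\leq32q_{i+2}\leq q_{i+3}$. So tiles of size at most $2\lambda_i$ have level at most $i+3$.

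We call $X_m$ a {\em generator of level $j$} if $n_{t_j}\leq m<n_{t_{j+1}}$, and define a random dictionary by recursion on $j\geq j_0$. The {\em stem} of a generator of level $j$ is its word, with the longest suffix belonging to $L_{j-11}^2$ removed. If \eqref{eq.count} holds, let $\cC_j$ consist of those stems of level $j$ whose length lies in $(2q_{j-1},q_{j+4}]$, together with their inverses. Otherwise let $\cC_j$ be empty. This is always a dictionary, with $\#\cC_j\leq t_{j+2}/2$, and $L_j$ depends only on blocks $0,\dots,t_{j+1}$. From now on, tiles refer to this dictionary.

Let $\cB_i$ be the set of prefixes of length $|P_i|$ of the words $w(X_{n_{a_i}}^{-1}X_{n_{a_i}+l})$ with $1\leq l\leq t_{i+5}$. It does not depend on blocks $t_i+1,\dots,a_i$, which we call the {\em $i$th window}.

\begin{definition}
A word $y$ {\em guesses level $i$} if $i$ is regular and $y$ has a prefix $\omega P'V_iB$, where $\omega$ is a possibly empty concatenation of tiles of size at most $2\lambda_i$, the word $P'$ is a suffix of $P_i$ with $|P'|\geq|P_i|/2$, and $B\in\cB_i$.
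\end{definition}

The next lemma is the heart of the proof. There is no restriction on the length of $y$, and the tiles themselves depend on the window.

\begin{lemma}\label{lemma.guess}
Let $i\geq j_0$. Conditionally on all blocks outside the $i$th window, any fixed word $y$ guesses level $i$ with probability at most $2t_{i+5}\exp(-t_{i-3}/2)$.
\end{lemma}

\begin{proof}
The conditioning fixes $P_i$, $\lambda_i$ and $\cB_i$. Fix $B\in\cB_i$, and let $\rho$ be the probability that $y$ guesses level $i$ using this $B$. Take two independent samples of the window, with words $V$ and $V'$. For each successful sample, consider the shortest prefix of $y$ that witnesses success. By symmetry, with probability at least $\rho^2/2$ both samples succeed and the prefix for the second is no longer than the prefix $\omega P'VB$ for the first.

Let $A$ be the suffix of $P_i$ of length $\lceil|P_i|/2\rceil$. On this event, $AV'B$ is a factor of $\omega P'VB$. Condition on a successful first sample, and add $P_iVB$ and its inverse to its set $\cC_i$. The result is still a dictionary, since $2q_{i-1}<|P_iVB|\leq2\lambda_i$. For this dictionary, $\omega P'VB$ is a concatenation of tiles of level at most $i+3$ and size at most $2\lambda_i\leq t_{i+2}\min(|A|,|B|)$. The dictionary is independent of $V'$, so Lemma \ref{lemma.thin}(b) gives $\rho^2/2\leq\exp(-t_{i-3})$. Now sum over $B$.
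\end{proof}

Call a word {\em $j$-foreign} if it is not in $L_{j-11}^2$ and does not guess level $j-14$.

\begin{lemma}\label{lemma.foreign}
Almost surely, for all large $j$ and every generator $g$ of level $j$, the stem of $g$ begins with $W[0,t_j/2]$ and belongs to $\cC_j$, and $w(g)^{-1}$ has a $j$-foreign prefix. If $W_k'$ are the block words of an independent walk, then almost surely $W'[0,t_j]$ is $j$-foreign for all large $j$.
\end{lemma}

\begin{proof}
Put $b=t_j/2$. The word $W[b+1,t_j-1]$ is independent of $L_{j-11}$. If it belongs to $L_{j-11}^2$, then one of its first two groups of $t_{j-5}$ blocks belongs to $L_{j-11}$. By Lemma \ref{lemma.thin}(a), this has probability at most $4\exp(-t_{j-14})$, so almost surely it fails for all large $j$.

By \eqref{eq.concat}, the word of a generator $X_m$ of level $j$ begins with $W[0,t_j-1]$. So for large $j$ its stem begins with $W[0,b]$. By regularity, the length of the stem is greater than $2q_{j-1}$ and at most $\lambda_{j+1}\leq q_{j+4}$. Hence the stem is in $\cC_j$.

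The word $y=w(X_{n_b}^{-1}X_m)^{-1}$ is a prefix of $w(X_m)^{-1}$. It has $W[b+1,t_j-1]^{-1}$ as a factor, so it is not in $L_{j-11}^2$. By \eqref{eq.count}, it is one of the words $w(X_{n_b}^{-1}X_{n_b+l})^{-1}$ with $1\leq l\leq t_{j+2}$. These depend only on the blocks after $b$, which lie outside the $(j-14)$th window. By Lemma \ref{lemma.guess}, the probability that one of them guesses level $j-14$ is at most
$$2t_{j+2}\,t_{j-9}\exp(-t_{j-17}/2),$$
which is summable. The same two estimates apply to $W'[0,t_j]$.
\end{proof}

\subsection{Products of generators}

\begin{proof}[Proof of Theorem \ref{theorem.main}]
The remaining argument is deterministic. Choose $J\geq j_0+14$ so that regularity, \eqref{eq.count} and the statements about generators in Lemma \ref{lemma.foreign} hold for all $j\geq J-14$. Let $S=\bigS_{n_{t_J}}$, the semigroup generated by the generators of level at least $J$.

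A {\em normal form} of $s\in S$ is a decomposition $w(s)=\tau_1\cdots\tau_r$ into tiles $\tau_k=z_k'v_k$ of levels $j_k\geq J$, with $v_k\in L_{j_k-11}^4$. The center $z_k'$ must be obtained from a stem $z_k$ of level $j_k$ by deleting its first $d_k\leq|z_k|/2$ letters, where
\begin{equation}\label{eq.deleted}
d_1=0,\qquad d_k\leq q_{\max(j_1,\dots,j_{k-1})-11}\quad\mbox{for }k>1 .
\end{equation}

Suppose that $s$ has a normal form. Let $j\geq J$ and put $i=j-14$. Call a tile {\em long} if its size exceeds $2\lambda_i$. The other tiles have level at most $i+3=j-11$. We define a prefix $\sigma$ of $w(s)$. If no tile is long, let $\sigma=w(s)$.

Otherwise let $\tau_k$ be the first long tile, with $z_k$ the stem of $X_m$. By (R2) we have $m>n_{a_i+1}$ and $|P_iV_i|\leq\lambda_i$. So by \eqref{eq.concat}, $z_k$ begins with $P_iV_iB$ for a word $B$ of length $|P_i|$, and
\begin{equation}\label{eq.marker}
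|P_iV_iB|+3\leq2\lambda_i\leq q_{j-11}.
\end{equation}
We have $B\in\cB_i$. For $m\leq n_{t_{i+4}}$ this follows from \eqref{eq.count}. All $m\geq n_{t_{i+4}}$ give the same $B$, because their words begin with $W[0,t_{i+4}/2]$, which is longer than $q_{i+3}$. By \eqref{eq.deleted}, $d_k\leq q_{i-8}\leq|P_i|/2$. So $\tau_k$ begins with $P'V_iB$, where $P'$ is a suffix of $P_i$ of at least half its length. Let
$$\sigma=\tau_1\cdots\tau_{k-1}P'V_iB .$$

In both cases, any prefix of $\sigma$ followed by at most three arbitrary letters belongs to $L_{j-11}^2$. So a $j$-foreign word $y$ is not a prefix of $\sigma$. In the second case $\sigma$ is not a prefix of $y$ either, since $y$ does not guess level $i$. We have proved the following.

\medskip
\noindent{\em Claim: If $s$ has a normal form and $y$ is $j$-foreign, then $y$ is not a prefix of $w(s)$. Every common prefix of $w(s)$ and a word beginning with $y$ is a prefix of $\sigma$.}
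\medskip

We now show, by induction on the number of factors, that every product of generators of level at least $J$ has a normal form beginning with the stem of its first factor. The word of a single generator is one tile. Suppose that $s$ has a normal form as above, and let $g$ be a generator of level $j\geq J$, with stem $z$. Using Lemma \ref{lemma.words}, write
$$w(g)=\alpha x\gamma,\qquad w(s)=\gamma^{-1}x'\beta,\qquad w(gs)=\alpha x''\beta .$$
The word $w(g)^{-1}$ has a $j$-foreign prefix, so by the Claim $\gamma^{-1}$ is a prefix of $\sigma$. Hence $x\gamma\in L_{j-11}^2$. By the definition of the stem, $\alpha=zu$ with $u\in L_{j-11}^2$.

If $\beta$ is empty, then $w(gs)=zux''$ is a single tile of level $j$. Otherwise $\beta$ starts inside some tile $\tau_l$. At most $|\sigma|+3$ letters of $w(s)$ have been removed, so by \eqref{eq.marker} none of $\tau_1,\dots,\tau_{l-1}$ is long. Let $\tau_l'$ be what remains of $\tau_l$. There are two cases.
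\begin{itemize}
\item If $j_l\leq j-11$, then $\tau_l'\in L_{j-11}$, so $zux''\tau_l'$ is a tile of level $j$. We follow it by $\tau_{l+1},\dots,\tau_r$.
\item If $j_l>j-11$, then $\tau_l$ is the first long tile. By \eqref{eq.marker}, the total number of letters now missing from the front of $z_l$ is at most $q_{j-11}\leq q_{j_l-1}<|z_l|/2$. So $\tau_l'$ is still a tile of level $j_l$, and we use the tiles $zux'',\tau_l',\tau_{l+1},\dots,\tau_r$.
\end{itemize}
In both cases the tiles that disappear have level at most $j-11$, and a tile of level $j$ is placed in front. So \eqref{eq.deleted} continues to hold, and the induction is complete.

It follows that for $j\geq J$, every $s\in\bigS_{n_{t_j}}$ satisfies $|s|>2q_{j-1}$. Since $q_j\to\infty$, we get $\bigcap_n\bigS_n=\emptyset$, and in particular $(G,\mu)$ is not AR.

Finally, let $(X_m')$ be an independent walk, and choose $j\geq J$ such that $W'[0,t_j]$ is $j$-foreign. By the Claim, this word is not a prefix of $w(s)$ for any $s\in S$. By \eqref{eq.concat}, it is a prefix of $w(X_m')$ for all large $m$. So the independent walk visits $S$ only finitely many times.
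\end{proof}

\section{Open Questions}\label{section.questions}

\begin{itemize}
\item {\em Linear groups.} Can a finitely generated linear group that is not virtually solvable carry an AR measure? Algebraic recurrence passes to quotients, so Theorem \ref{theorem.main} rules this out when the group has an acylindrically hyperbolic quotient. We do not know the answer for $SL_3(\Z)$ or $SL_2(\Z[1/2])$.

\item {\em Which actions on hyperbolic spaces exclude all AR measures?} The group of Theorem \ref{theorem.tree} is transitive on segments of each length, whereas the proof of Theorem \ref{theorem.main} tells paths apart by their words. Is it enough to have two independent loxodromic elements that are inequivalent in the sense of Bestvina and Fujiwara \cite{BF}?

\item {\em Finite support.} The examples of Section \ref{section.examples} rely on heavy tails. Can algebraic recurrence of simple random walk depend on the finite generating set? Is every Liouville simple random walk AR?
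\end{itemize}

\end{document}
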